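# Spin-heat relaxation in atomic Bose and Fermi gases beyond the moment expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long, and over what distance, a temperature difference between the two spin states of a quantum gas survives. We use the linearized Boltzmann equation with energy-dependent $s$-wave scattering and make no moment truncation. For bosons, we prove that the spin-heat relaxation time does not diverge at Bose-Einstein condensation, contrary to an earlier prediction, and we give explicit upper and lower bounds at the transition. The relaxation time, the relaxation length and the conductivities are obtained up to absolute constants for all $T>T_c$ and all scattering lengths. For fermions, we solve the degenerate limit exactly, uniformly in the scattering length. The decay follows a universal nonexponential function, with a mean time of $0.42085$ quasiparticle lifetimes. At unitarity the rate is proportional to $T^2\ln(T_F/T)$.

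## I. Introduction

When the two spin states of a gas or a conductor are heated unequally, they acquire different temperatures. The difference $T_s$, known as the spin-heat accumulation, has been analyzed [1] and measured [2] in metallic spin valves. In ultracold atoms it relaxes only through collisions with a known cross section, and box traps have recently given access to spin-caloritronic coefficients of a homogeneous gas [3].

Wong, Stoof and Duine [4] computed the relaxation time and length of $T_s$ for atomic gases by inserting low moments of the collision integral into a diffusion equation. They concluded that the time diverges as a power law, both for fermions as $T\to0$ and for bosons as $T\to T_c$. This approach has two limitations. A diffusion equation for $T_s$ presupposes that each spin state equilibrates faster than the two states exchange energy, which fails for the cross sections in question. In addition, a moment expansion bounds response coefficients only from below.

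Other quantities have been computed beyond the lowest moments. The transport coefficients of a Fermi liquid are known exactly [5,6], with recent refinements for the contact gas [7]. Converged numerical solutions exist for weakly interacting fermions at all temperatures [8], for one-component bosons [9], and for mixtures [10]. Near $T_c$, simulations found that quadrupolar relaxation is insensitive to the growth of the collision rate [11], and the lowest-moment spin-drag rate is finite at weak coupling [12]. To our knowledge, the spin-heat relaxation coefficients of atomic gases have not been determined beyond Ref. [4].

In this paper we determine them from the same Boltzmann equation, without truncation. For bosons we show that the predicted divergence is absent. The conductivities and the figure of merit $Z_sT$ also remain bounded, while the spin diffusivity vanishes linearly in $T-T_c$. For degenerate fermions we obtain the relaxation function, time and length exactly.

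Section II sets up the kinetic equation, and Sec. III defines the relaxation coefficients and reports the results. In Sec. IV we simplify the collision integral and solve it for a class of kernels. Bosons and fermions are treated in Secs. V and VI. The appendices contain a bound on the collision integral, the estimate of the bosonic length, and the proof of convergence to the degenerate limit.

## II. Spin-dependent Boltzmann equation

We consider a homogeneous gas with density $\rho$ per spin state, fugacity $z$ and thermal wavelength $\Lambda=\hbar\sqrt{2\pi/mk_BT}$. The interspin cross section at relative momentum $p_r$ is $a^2/[1+(p_ra/\hbar)^2]$ per unit solid angle. The intraspin cross section is $r$ times as large. As in Ref. [4], $r=2$ for bosons ($\zeta=1$) and $r=0$ for fermions ($\zeta=-1$).

Momenta are measured in units of $mv_T$, with $v_T=\sqrt{2k_BT/m}$, so that $x=p^2$ is the energy in units of $k_BT$. We define
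$$f=\frac1{e^x/z-\zeta},\qquad w=f(1+\zeta f),\qquad \langle\phi,\psi\rangle=\int\frac{d^3p}{2\pi}\,w\,\phi\psi .$$
For isotropic functions, $d^3p/2\pi$ becomes $\sqrt x\,dx$. With distributions $n_\pm=f\pm w\phi/2$, the linearized Boltzmann equation is
$$(\partial_t+v_T\mathbf p\cdot\nabla)\phi=-\omega_0L\phi,\qquad \omega_0=\frac{8k_BT}{\pi\hbar}.\tag{1}$$
The self-adjoint operator $L$ is specified by its quadratic form $\mathcal E(\phi)=\langle\phi,L\phi\rangle$,
$$\mathcal E(\phi)=\frac14\int dW\left[(\phi_1-\phi_2-\phi_3+\phi_4)^2+r(\phi_1+\phi_2-\phi_3-\phi_4)^2\right],\tag{2}$$
$$dW=\frac{d^3p_1}{2\pi}\frac{d^3p_2}{2\pi}\frac{d\Omega'}{4\pi}\,q\varsigma\,f_1f_2(1+\zeta f_3)(1+\zeta f_4),\qquad \varsigma=\frac1{\alpha^{-1}+q^2}.\tag{3}$$
Here $\alpha=\pi a^2/\Lambda^2$, $\mathbf q=\mathbf p_1-\mathbf p_2$, $\mathbf P=\mathbf p_1+\mathbf p_2$, and $\mathbf p_{3,4}=(\mathbf P\pm q\hat{\mathbf\Omega}')/2$. We use the standard variational principle [13]
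$$\langle F,L^{-1}F\rangle=\sup_\phi\left[2\langle F,\phi\rangle-\mathcal E(\phi)\right]=\sup_\phi\frac{\langle F,\phi\rangle^2}{\mathcal E(\phi)}.\tag{4}$$

Throughout, $A\lesssim B$ means $A\le CB$ with $C$ independent of $T$, $\rho$ and $a$. We write $A\asymp B$ when this holds in both directions. Unitarity, $|a|=\infty$, is included.

## III. Spin-heat relaxation length and time

### A. Definitions

The temperature of each spin state is fixed by its particle and energy densities. In linear response this gives
$$\frac{T_s}{T}=\frac{\langle h,\phi\rangle}{\langle h,h\rangle},\qquad h=x-\bar x,\qquad \bar x=\frac{\langle1,x\rangle}{\langle1,1\rangle}.\tag{5}$$
The norm is $\langle h,h\rangle=n_0c_V/k_B$, where $n_0=\int\sqrt x f\,dx=\frac{\sqrt\pi}2\rho\Lambda^3$ and $c_V$ is the heat capacity per particle at constant volume.

A uniform accumulation corresponds to $\phi=hT_s/T+\text{const}$. The constant is stationary and does not contribute to Eq. (5). Whether it is prepared at fixed density or at fixed pressure, $T_s$ therefore decays as $T_s(0)R(t)$, with
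$$R(t)=\frac{\langle h,e^{-\omega_0Lt}h\rangle}{\langle h,h\rangle},\qquad \tau_{\rm st}\equiv\int_0^\infty R\,dt=\frac{Q}{\omega_0\langle h,h\rangle},\qquad Q=\langle h,L^{-1}h\rangle.\tag{6}$$

This time also controls any spatial profile prepared at fixed density. Equation (1) gives $\frac{d}{dt}\int d\mathbf r\,\langle\phi,\phi\rangle=-2\omega_0\int d\mathbf r\,\mathcal E(\phi)$, and Eq. (4) gives $\langle h,\phi\rangle^2\le Q\,\mathcal E(\phi)$. Hence
$$\int_0^\infty dt\int d\mathbf r\,T_s(\mathbf r,t)^2\le\frac{\tau_{\rm st}}2\int d\mathbf r\,T_s(\mathbf r,0)^2.\tag{7}$$

To define the length, we add a steady heating term proportional to $h\,e^{i\mathbf k\cdot\mathbf r}$ to Eq. (1) and write the response as $T_s\propto1-k^2\lambda_{\rm st}^2+\dots$. Let $\tilde k=kv_T/\omega_0$, let $p_\parallel$ be the component of $\mathbf p$ along $\mathbf k$, and expand $\phi=g+c-i\tilde k\psi-\tilde k^2\phi^{(2)}+\dots$. Then
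$$Lg=h,\qquad L\psi=p_\parallel(g+c),\qquad L\phi^{(2)}=p_\parallel\psi .$$
The last equation requires a vanishing spin current, $\langle p_\parallel,\psi\rangle=0$, which fixes the constant $c$. Since $\langle h,\phi^{(2)}\rangle=\langle p_\parallel g,\psi\rangle$,
$$\lambda_{\rm st}^2=\frac{v_T^2}{\omega_0^2}\frac YQ,\qquad Y=\sup_{\langle p_\parallel,\psi\rangle=0}\left[2\langle p_\parallel g,\psi\rangle-\mathcal E(\psi)\right].\tag{8}$$

Whenever $T_s$ obeys a closed diffusion equation, these definitions return its relaxation time and length. In our notation, the time of Ref. [4] is
$$\frac{c_p}{c_V}\,\frac{\langle h,h\rangle}{\omega_0\,\mathcal E(h)}.\tag{9}$$
It uses the single trial function $h$ in Eq. (4), together with the heat capacity at constant pressure.

### B. Bosons

For all $T>T_c$ and $0<|a|\le\infty$, we prove
$$\tau_{\rm st}\asymp\tau_B,\qquad\lambda_{\rm st}\asymp v_T\tau_B,\qquad \tau_B\equiv\frac{\hbar}{k_BT}\,\frac{1+\Lambda^2/a^2}{\rho\Lambda^3}.\tag{10}$$
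Both remain finite and nonzero at the transition. Explicitly, every limiting value of $\tau_{\rm st}$ as $T\to T_c$ satisfies
$$0.0085\,\frac{\Lambda_c^2}{a^2}+0.045\;\le\;\frac{k_BT_c\,\tau_{\rm st}}{\hbar}\;\le\;0.13\,\frac{\Lambda_c^2}{a^2}+0.70 .\tag{11}$$
These bounds hold for any intraspin ratio $r\ge0$. For $^{87}$Rb with $a=5.3$ nm and $T_c=200$ nK, they place $\tau_{\rm st}$ between about 2 and 31 ms.

The divergence of Eq. (9) comes entirely from $c_p/c_V$. Keeping the pressure of each spin state constant requires the spin density to change, and collisions conserve it. In an inhomogeneous gas a slowly diffusing spin density can feed $T_s$, but the time scale is then that of spin diffusion.

For the spin conductivity $\sigma_s$, the spin-heat conductivity at zero spin current $\kappa_s$, the spin-Seebeck coefficient $S_s$ and the spin diffusivity $D_s$, we prove
$$\sigma_s\asymp\frac{\kappa_s}{k_B^2T}\asymp\frac{\rho\tau_B}m,\qquad \frac{|S_s|}{k_B}\lesssim1,\qquad Z_sT\lesssim1,\qquad D_s\asymp v_T^2\tau_B\,\frac{T-T_c}{T},\tag{12}$$
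where $Z_sT=\sigma_sS_s^2T/\kappa_s$.

### C. Fermions

Let $\tilde a=k_F|a|$ and $\tilde a_*=\min(\tilde a,T_F/T)$, and define
$$\frac1{\tau_0}=\frac{\pi k_BT^2}{\hbar T_F}\,\mathcal G(\tilde a_*),\qquad\mathcal G(y)=\int_0^1\frac{dc}{y^{-2}+1-c^2}=\frac{y\,\operatorname{arsinh}y}{\sqrt{1+y^2}}.\tag{13}$$
At fixed finite $a$, $\tau_0$ is the quasiparticle lifetime on the Fermi surface. As $T/T_F\to0$, uniformly in $a$, we find
$$\frac{\tau_{\rm st}}{\tau_0}\to c_F=\frac32\left[\operatorname{Re}\Psi\!\left(\frac{5+i\sqrt7}4\right)+\gamma_E+\ln2-1\right]\approx0.42085,\tag{14}$$
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. At unitarity $\mathcal G\simeq\ln(T_F/T)$, so the divergence of $\tau_{\rm st}$ is not a pure power law.

At fixed $t/\tau_0$, the whole relaxation function is universal:
$$R(t)\to\int_0^\infty dk\,\mathcal P(k)\,e^{-(1+k^2)t/\tau_0},$$
$$\mathcal P(k)=\frac{3k}4\tanh\frac{\pi k}2\;\frac{\left|\Gamma\!\left(\frac{3+i(2k+\sqrt7)}4\right)\Gamma\!\left(\frac{3+i(2k-\sqrt7)}4\right)\right|^2}{\left|\Gamma\!\left(\frac{5+i\sqrt7}4\right)\right|^4}.\tag{15}$$
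Because $\mathcal P\propto k^2$ at small $k$, this limiting function decays as $t^{-3/2}e^{-t/\tau_0}$.

The relaxation length is given by
$$\frac{\lambda_{\rm st}^2}{(v_F\tau_0)^2}=\frac2{c_F}\sum_n d_n(\lambda_1)\Big[\sum_l d_l(1)\,N_{\min(n,l)}\Big]^2+o(1).\tag{16}$$
The sums run over $2,4,6,\dots$, and
$$N_n=n(n+1),\qquad d_n(\lambda)=\frac{2n+1}{2N_n(N_n+2\lambda)},\qquad\lambda_1=1+\frac2{\tilde a^2}-\frac2{\mathcal G(\tilde a)}.$$
This gives $\lambda_{\rm st}\approx0.365\,v_F\tau_0$ at weak coupling, where $\lambda_1=-1/3$, and $0.327\,v_F\tau_0$ at unitarity, where $\lambda_1=1$.

The moment method keeps only the first term of each series. It yields $\tau_{\rm st}=5\tau_0/16$ and lengths of $0.221\,v_F\tau_0$ and $0.180\,v_F\tau_0$. The exact time is thus 35% longer, and the exact lengths are 65% and 81% longer.

## IV. Collision integral for $s$-wave scattering

### A. Exchange form

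Since the scattering is isotropic, $dW$ is invariant under $3\leftrightarrow4$ alone. Symmetrizing the first term of Eq. (2) in this way, and using the symmetry $(1,2)\leftrightarrow(3,4)$, we obtain
$$\mathcal E(\phi)\ge\frac12\int dW\,(\phi_1-\phi_2)^2,\tag{17}$$
with equality for fermions. For weakly interacting fermions this cancellation also appears in Ref. [8].

By rotational invariance we need only functions of the form $\phi(x)$ and $\hat p_\parallel\varphi(x)$. Let $\vartheta$ be the angle between $\mathbf p_1$ and $\mathbf p_2$, and let an overline denote the average over directions. Then
$$\mathcal E(\phi)\ge\frac12\iint dx_1dx_2\,K_0\,(\phi_1-\phi_2)^2,\tag{18}$$
$$\mathcal E(\hat p_\parallel\varphi)\ge\frac1{12}\iint dx_1dx_2\left[(K_0+K_1)(\varphi_1-\varphi_2)^2+(K_0-K_1)(\varphi_1+\varphi_2)^2\right],\tag{19}$$
where
$$K_\ell=\sqrt{x_1x_2}\,f_1f_2\,\overline{q\varsigma\,(1+\zeta f_3)(1+\zeta f_4)\cos^\ell\vartheta}.$$
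The subscripts $<$ and $>$ will refer to the smaller and larger of $x_1,x_2$. We note that $\overline{1/q}=1/p_>$ and $\bar q\le4p_>/3$.

### B. A solvable class of kernels

Suppose that $K_0\ge A'(x_<)\,b(x_>)$, where $A(x)=\int_0^x\sqrt y f\,dy$ and $b>0$. Factorized kernels are familiar from neutron thermalization [14]. They are diagonalized by subtracting the running mean, which is a continuous version of Helmert's transformation:
$$\bar\phi(x)=\frac1{A(x)}\int_0^xA'\phi\,dy,\qquad u=\phi-\bar\phi,\qquad\bar\phi\,'=\frac{A'}Au .$$
The derivative of $\int_0^yA'\phi^2dx-A\bar\phi^2$ with respect to $y$ is $A'u^2$. Therefore
$$\int_0^yA'(x)[\phi(x)-\phi(y)]^2dx=A(y)u(y)^2+\int_0^yA'u^2dx .$$
Multiplying by $b(y)$ and integrating gives
$$\mathcal E(\phi)\ge\int_0^\infty\nu u^2dx,\qquad\nu=bA+A'\int_x^\infty b\,dy.\tag{20}$$

Let $\Sigma(x)=\int_x^\infty\sqrt y\,wh\,dy$, so that $\Sigma(0)=0$. For bounded $\phi$, integration by parts gives $\langle h,\phi\rangle=\int(\sqrt x\,wh+\Sigma A'/A)\,u\,dx$. Bounded functions suffice, because truncating $\phi$ lowers the right side of Eq. (18). Equation (4) then yields
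$$Q\le Q_+\equiv\int_0^\infty\frac{(\sqrt x\,wh+\Sigma A'/A)^2}{\nu}\,dx.\tag{21}$$
Every continuous $u$ with compact support in $(0,\infty)$ arises from $\phi=u+\int_0^xA'u/A\,dy$. Thus $Q=Q_+$ if $r=0$ and the kernel factorizes exactly.

This is the case for the unitary Fermi gas in the classical limit, where $q\varsigma=1/q$ and $b=f=w=ze^{-x}$. Then $\nu=\frac{\sqrt\pi}2z^2e^{-x}\operatorname{erf}\sqrt x$, and we obtain another exact solution,
$$\tau_{\rm st}=\frac{\hbar}{3k_BT\rho\Lambda^3}\int_0^\infty\frac{xe^{-x}}{\operatorname{erf}\sqrt x}\left[x-\frac{\int_0^xy^{3/2}e^{-y}dy}{\int_0^xy^{1/2}e^{-y}dy}\right]^2dx.\tag{22}$$

## V. Relaxation and transport coefficients for bosons

### A. Bounds on the collision integral

We define
$$\theta=1-ze^{-x},\quad\theta_0=1-z,\quad\beta=1+\frac1\alpha,\quad\varpi=\frac{\sqrt{1+x}}{\beta+x},\quad V=\sqrt x\,w\varpi .$$
Then $f=ze^{-x}/\theta$, $w=f/\theta$ and $\theta\asymp\min(1,x+\theta_0)$. It follows that $n_0\asymp\langle h,h\rangle\asymp z$, and hence $\tau_B\asymp\beta/z\omega_0$. Also, $A\asymp zx^{3/2}/\theta$ for $x\le1$ and $A\asymp z$ for $x\ge1$.

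The function $\ln(1+f)=-\ln\theta$ is convex and decreasing, and $x_3+x_4\le2x_>$. Therefore $(1+f_3)(1+f_4)\ge\theta(x_>)^{-2}$. Applying Jensen's inequality to $q\varsigma=[(\alpha q)^{-1}+q]^{-1}$, we obtain
$$K_0\ge A'(x_<)\,b(x_>),\qquad b=\frac{xf}{\theta^2(\alpha^{-1}+4x/3)}.\tag{23}$$
The angular weights $1\pm\cos\vartheta$ are normalized and at most 2, so the same argument gives $K_0\pm K_1\ge\frac12A'(x_<)b(x_>)$. By Eq. (19), $\mathcal E(\hat p_\parallel\varphi)\ge\frac16\int\nu\varphi^2dx$.

Next we show that $\nu\gtrsim zV$. For $x\ge1$ the term $bA$ suffices. For $x\le1$, we restrict the integral of $b$ in Eq. (20) to $x+\theta(x)<y<x+2\theta(x)$, where $\theta(y)\le3\theta(x)$. That integral is $\gtrsim z/\beta\theta(x)$, which gives the claim.

It remains to pass from $u$ back to $\phi$, which is a Hardy inequality. Since $f$ decreases, $xA'/A\le3/2$, and so $|x\bar\phi\,'|\le\frac32|u|$. The weight satisfies
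$$xV\asymp\frac{zx^{3/2}}{\beta\theta_0^2}\quad(x<\theta_0),\qquad xV\asymp\frac{z(1+x)^{5/2}e^{-x}}{\sqrt x\,(\beta+x)}\quad(x>\theta_0).$$
For $y$ between $\theta_0$ and $x$, it follows that $xV(x)\lesssim e^{-|\ln(x/y)|/2}\,yV(y)$. Consequently
$$\sqrt{xV(x)}\,|\bar\phi(x)-\bar\phi(\theta_0)|\lesssim\int_0^\infty\frac{dy}y\,e^{-|\ln(x/y)|/4}\sqrt{yV(y)}\,|u(y)| .$$
Young's convolution inequality in the variable $\ln x$ gives $\int V[\bar\phi-\bar\phi(\theta_0)]^2dx\lesssim\int Vu^2dx$. We have therefore proved
$$z\min_c\int V(\phi-c)^2dx\lesssim\mathcal E(\phi),\qquad z\int V\varphi^2dx\lesssim\mathcal E(\hat p_\parallel\varphi).\tag{24}$$

In the other direction, Appendix A shows that for any function of momentum,
$$|\phi|\le x(1+x)^2\quad\Longrightarrow\quad\mathcal E(\phi)\lesssim z^2/\beta.\tag{25}$$

### B. Relaxation time and conductivities

The interval $x<\theta_0$ alone gives $\langle1,1\rangle\gtrsim z/\sqrt{\theta_0}$, while $\langle1,x\rangle=3n_0/2$. Thus $\bar x\lesssim\sqrt{\theta_0}$, and
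$$|h|\lesssim\sqrt\theta,\qquad|\Sigma|\lesssim z\,(x/\theta)^{3/2}\qquad(x\le1).\tag{26}$$
The second bound follows from $\Sigma=-\int_0^x\sqrt y\,wh\,dy$ when $x<\theta_0$, and from $|\Sigma|\lesssim z$ otherwise.

Since $\langle h,1\rangle=0$, Eq. (24) and the Cauchy-Schwarz inequality give
$$Q\lesssim\frac1z\int\frac{\sqrt x\,wh^2}{\varpi}\,dx\lesssim\beta .$$
The trial function $\phi=x$ and Eq. (25) give $Q\gtrsim\beta$. This proves $\tau_{\rm st}\asymp\tau_B$. Appendix B shows that $Y\asymp\beta^3/z^2$, which completes the proof of Eq. (10).

The transport coefficients follow from $M_{ij}=\langle p_\parallel x^i,L^{-1}p_\parallel x^j\rangle$, with $i,j=0,1$:
$$\sigma_s=\frac{2\rho M_{00}}{mn_0\omega_0},\qquad\frac{\kappa_s}{k_B^2T\sigma_s}=\frac{\det M}{M_{00}^2},\qquad\frac{S_s}{k_B}=\frac{M_{01}}{M_{00}}-\frac{5\,{\rm Li}_{5/2}(z)}{2\,{\rm Li}_{3/2}(z)}.$$
Take $F=p_\parallel(e_0+e_1x)$ with $e_0^2+e_1^2=1$. Equation (24) gives
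$$\langle F,L^{-1}F\rangle\lesssim\frac1z\int\frac{x^{3/2}(1+x)^2w}{\varpi}\,dx\lesssim\beta .$$
For the reverse bound we use the trial function $xF$. It obeys Eq. (25), and $\langle F,xF\rangle\gtrsim z$ because $w\ge ze^{-x}$. Both eigenvalues of $M$ are therefore $\asymp\beta$.

Finally, $D_s=\sigma_s\Lambda^3k_BT/{\rm Li}_{1/2}(z)$, where ${\rm Li}_{1/2}(z)\asymp z/\sqrt{\theta_0}$ and $\sqrt{\theta_0}\asymp1-T_c/T$. This proves Eq. (12).

It matters that the trial function $xF$ vanishes quickly at small momentum. At unitarity, $\mathcal E(p_\parallel)$ diverges as $z\to1$ (Appendix A). The two-moment basis $\{p_\parallel,p_\parallel x\}$ of Ref. [4] then effectively loses a member, and the approximate $M$ tends to a matrix of rank one. The resulting vanishing of $\kappa_s$, and any divergence of $Z_sT$ that follows from it, are effects of the truncation.

### C. Explicit bounds at the transition

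By Eq. (26) and $\nu\gtrsim zV$, the integrand of $Q_+$ is $\lesssim\beta x^{-1/2}(1+x)^4e^{-x}$. We may therefore let $z\to1$ under the integral.

At $z=1$ we have $h=x\ge\theta$. This implies $A\ge2\sqrt\theta$ and $0\le\Sigma\le\frac32n_0-A$. We use $\nu\ge bA$ and substitute $y=\sqrt\theta$, so that $x=-\ln(1-y^2)$. The result is
$$\lim_{T\to T_c}Q_+\le\int_0^1dy\left(\frac1\alpha+\frac{4x}3\right)\left(\frac xy-y+c\right)^2,\qquad c=\frac{3n_0}4\approx1.7364 .$$
The integrals are derivatives of Euler's beta function:
$$\int_0^1(x/y-y+c)^2dy\approx c^2+0.6449\,c+0.4740<4.61,$$
$$\int_0^1x\,(x/y-y+c)^2dy\approx0.6137\,c^2+1.4041\,c+1.6600<5.95 .$$
Since $\langle h,h\rangle\to\Gamma(7/2)\,{\rm Li}_{5/2}(1)\approx4.458$, Eq. (6) gives the upper bound in Eq. (11).

The lower bound follows from $\tau_{\rm st}\ge\langle h,h\rangle/\omega_0\mathcal E(h)$ and Eq. (A2). Neither bound involves the intraspin term.

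## VI. Exact solution for degenerate fermions

Let $\eta=\ln z$ and $\xi=x-\eta$. Appendix C shows that, as $\eta\to\infty$,
$$\frac{K_0}{G_0}\to J_\infty,\qquad\frac{K_1}{G_0}\to\lambda_1J_\infty,\qquad J_\infty=\sqrt{w_1w_2}\,\frac{\xi_1+\xi_2}{2\sinh\frac{\xi_1+\xi_2}2},\qquad G_0=\frac{\mathcal G(\tilde a_*)}{4\sqrt\eta}.\tag{27}$$
It also shows that $R$, $\tau_{\rm st}$ and $\lambda_{\rm st}$ converge to the values computed from these limiting kernels.

The limiting problem can be treated with the Fourier method of Refs. [5,6]. We have $\int J_\infty d\xi_2=w_1(\pi^2+\xi_1^2)/2$, and the source $h=\xi$ is odd. We transform $\sqrt w\,\phi$ with $\int d\xi\,e^{is\xi/\pi}$, which maps $\xi/[2\sinh(\xi/2)]$ to $\pi^2\operatorname{sech}^2s$. On odd functions, $\omega_0L$ becomes $H_\lambda/\tau_0$, where
$$H_\lambda=1-\partial_s^2+2\lambda\operatorname{sech}^2s,\qquad\frac1{\tau_0}=\frac{\pi^2\omega_0G_0}{2\sqrt\eta}.\tag{28}$$
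This $\tau_0$ is that of Eq. (13). The parameter is $\lambda=1$ for isotropic functions and $\lambda=\lambda_1$ for functions proportional to $\hat p_\parallel$.

In the isotropic case the scattering length enters only through $\tau_0$, which explains the universality of $R$. The Pöschl-Teller potential in $H_1$ is repulsive, so there is no discrete relaxation mode. A similar mapping has been used for thermalization in quantum wires [15].

### A. Relaxation time and length

For even $n\ge2$, let $\psi_n=\operatorname{sech}s\;P_n'(\tanh s)$, with $P_n$ the Legendre polynomials. These functions are complete among odd functions and satisfy $(1-\partial_s^2)\psi_n=N_n\operatorname{sech}^2s\;\psi_n$. In the inner product of $L^2(ds)$,
$$(\psi_n,H_\lambda\psi_l)=\frac{\delta_{nl}}{d_n(\lambda)},\qquad(\psi_n,\psi_l)=\int_{-1}^1P_n'P_l'\,dy=N_{\min(n,l)}.$$
Hence $H_\lambda^{-1}F=\sum_nd_n(\lambda)(\psi_n,F)\,\psi_n$.

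The transform of $\sqrt w\,\xi$ is proportional to $\psi_2$, and $(\psi_n,\psi_2)=6$. Thus $g=H_1^{-1}\psi_2=6\sum_nd_n(1)\psi_n$, and
$$c_F=\frac{(\psi_2,g)}6=\frac32\sum_{n=2,4,\dots}\left[\frac1n+\frac1{n+1}-\operatorname{Re}\frac4{2n+1+i\sqrt7}\right].$$
Summing the series gives Eq. (14). Likewise, Eq. (8) becomes
$$\lambda_{\rm st}^2=\frac{(v_F\tau_0)^2}3\,\frac{(g,H_{\lambda_1}^{-1}g)}{(\psi_2,g)},$$
which is Eq. (16).

### B. Relaxation function

Let $\varepsilon=(1+i\sqrt7)/2$ and $e_\pm=(\varepsilon+1\pm ik)/2$. The odd eigenfunction of $H_1$ with eigenvalue $1+k^2$ is [16]
$$\chi_k=\sinh s\,\cosh^\varepsilon\! s\;{}_2F_1\!\left(e_+,e_-;\tfrac32;-\sinh^2s\right).$$
At large $s$ it oscillates with amplitude
$$\mathcal A=2\left|\frac{\Gamma(3/2)\,\Gamma(ik)}{\Gamma(e_+)\,\Gamma(3/2-e_-)}\right|.$$
The substitution $y=\sinh^2s$ turns its overlap with the source into a tabulated integral [17]:
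$$I=\int_0^\infty\chi_k\,\frac{\sinh s}{\cosh^2s}\,ds=\frac12\int_0^\infty\frac{\sqrt y\;{}_2F_1(e_+,e_-;\frac32;-y)}{(1+y)^{(3-\varepsilon)/2}}\,dy=\frac{\Gamma(\frac32)\left|\Gamma(\frac{1+ik}2)\right|^2}{2\,\Gamma(\frac{3-\varepsilon}2)\,\Gamma(1+\frac\varepsilon2)}.$$
On the half line, the source $\sinh s/\cosh^2s$ has squared norm $1/3$. Its normalized spectral density is therefore $\mathcal P=6I^2/\pi\mathcal A^2$. Inserting $|\Gamma(ik)|^2=\pi/(k\sinh\pi k)$ and $|\Gamma(\frac{1+ik}2)|^2=\pi/\cosh(\pi k/2)$ gives Eq. (15).

## VII. Conclusion and outlook

We have obtained the spin-heat relaxation coefficients from the full linearized Boltzmann equation. For bosons, the accumulation relaxes in a finite time and over a finite length at $T_c$, and critical slowing down appears instead in the spin diffusivity. For fermions, the time and length do diverge as $T\to0$, but they stay below one quasiparticle lifetime and one mean free path. The universal decay curve of Eq. (15) could be tested by heating one spin state in a box trap.

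These statements concern the kinetic equation of Ref. [4], which uses the vacuum cross section and omits mean fields. Very close to $T_c$, critical fluctuations modify transport [18]. For strongly interacting degenerate gases, medium effects and pairing also matter. Including these effects remains open, as does the exact value of the bosonic time within the bounds of Eq. (11).

## Appendix A: Upper bound on the bosonic collision integral

Let $X=(x_1+x_2)/2$, $P=2\sqrt X\cos\gamma$, $q=2\sqrt X\sin\gamma$ and $y=\sin2\gamma$. Let $v$ and $v'$ be the cosines of the angles that $\mathbf q$ and $\hat{\mathbf\Omega}'$ make with $\mathbf P$. Then $x_{1,2}=X(1\pm yv)$ and $x_{3,4}=X(1\pm yv')$, and the phase-space measure in Eq. (3) is $X^2y^2\,dX\,d\gamma\,dv\,dv'$.

The statistical factor equals $z^2e^{-2X}/\theta_1\theta_2\theta_3\theta_4$, which is at most $z^2$ times its value at $z=1$. At $z=1$,
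$$\theta_1\theta_2=2e^{-X}[\cosh X-\cosh(Xyv)]\ge2e^{-X}(\cosh X-1)(1-y^2v^2),$$
and similarly for $\theta_3\theta_4$. Hence
$$dW\le\frac{z^2\,q\varsigma\,X^2y^2\,dX\,d\gamma\,dv\,dv'}{4(\cosh X-1)^2(1-y^2v^2)(1-y^2v'^2)},\qquad q\varsigma\le\min(\alpha q,1/q).\tag{A1}$$
The angular singularities are only logarithmic. After multiplication by $X^2(1+X)^4$, the $X$ integral converges with either bound on $q\varsigma$. Since every $x_i\le2X$ and $\min(\alpha,1)\asymp1/\beta$, Eq. (25) follows.

By contrast, at $z=1$ and $\alpha=\infty$ the integrand of $\mathcal E(p_\parallel)=\frac16\int dW\,q^2$ scales as $X^{-3/2}$ at small $X$, so the integral diverges. The other matrix elements in the basis $\{p_\parallel,p_\parallel x\}$ remain finite by Eq. (A1).

For $\phi=h$ the intraspin term vanishes. With $\ell=\operatorname{artanh}y$, Eq. (A1) gives
$$\mathcal E(h)\le2\int_0^\infty\frac{X^4\,dX}{(\cosh X-1)^2}\int_0^{\pi/2}d\gamma\;q\varsigma\,\ell(\ell-y).$$
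The radial integrals follow from
$$\int_0^\infty\frac{X^{s-1}dX}{(\cosh X-1)^2}=\tfrac23\Gamma(s)\left[{\rm Li}_{s-3}(1)-{\rm Li}_{s-1}(1)\right],$$
which is $10.007$ for $s=11/2$ and $11.520$ for $s=9/2$.

We fold the angular range about $\pi/4$, use $\sin\gamma+\cos\gamma\le\sqrt2$, and substitute $d\gamma=d\ell/(2\cosh\ell)$. With $\mathsf C$ denoting Catalan's constant,
$$\int d\gamma\,\sin\gamma\;\ell(\ell-y)\le\frac{\pi^3/8-\pi/2}{\sqrt2},\qquad\int d\gamma\,\frac{\ell(\ell-y)}{\sin\gamma}\le\sqrt2\left[\tfrac72{\rm Li}_3(1)-2\mathsf C\right].$$
Replacing $q\varsigma$ by $\alpha q$ therefore gives at most $65.3\,\alpha$, and replacing it by $1/q$ gives at most $38.8$. The function $(A^{-1}+B^{-1})^{-1}$ is concave and homogeneous, so Jensen's inequality combines the two:
$$\frac1{\mathcal E(h)}\ge\frac1{65.3\,\alpha}+\frac1{38.8}.\tag{A2}$$

## Appendix B: The bosonic relaxation length

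By Eq. (24), the supremum defining $Q$ is attained at a function $g$ with $\mathcal E(g)=Q\asymp\beta$. We choose its additive constant so that $z\int Vg^2dx\lesssim\beta$.

### 1. Upper bound

Equation (24) and $x/\varpi^2\le\beta^2(1+x)^2$ give
$$Y\lesssim\frac{\beta^2}z\int V(1+x)^2g^2dx.\tag{B1}$$
To control the extra weight, let $\chi=\min[\max(x-1,0),N]$. For signs $\epsilon_i$ we have the identity
$$\Big(\sum_i\epsilon_i\chi_ig_i\Big)^2=\Big(\sum_i\epsilon_ig_i\Big)\Big(\sum_j\epsilon_j\chi_j^2g_j\Big)-\sum_{i<j}\epsilon_i\epsilon_jg_ig_j(\chi_i-\chi_j)^2,$$
which is a form of the IMS localization formula [19].

The last sum vanishes unless $2X>1$. If $x_j\ge x_i$, then $\chi_j-\chi_i\le2X-x_i$, and so $2|g_ig_j|(\chi_i-\chi_j)^2\le g_j^2+g_i^2(2X-x_i)^4$. Using $Lg=h$ and the symmetries of $dW$, we obtain
$$\mathcal E(\chi g)\le\langle h,\chi^2g\rangle+C\int_{2X>1}dW\,g_1^2\,(1+x_2^4).\tag{B2}$$

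For $2X>1$, the larger of $x_3,x_4$ exceeds $1/2$. The smaller equals $X(1-y|v'|)$. It is at least $(1-|v'|)/2$, and also at least $X(1-y^2)/2\ge\frac12x_<\cos^2\vartheta$. By concavity of $\theta$,
$$\frac1{\theta_3\theta_4}\lesssim(1-|v'|)^{-3/4}\,(\theta_1\theta_2\cos^2\vartheta)^{-1/4}.$$
In addition, $p_>\sin\vartheta\le q\le2p_>$ implies $q\varsigma\lesssim\varpi_1\sqrt{1+x_2}/\sin\vartheta$.

The integrals over $v'$ and $\vartheta$ now converge, and the integral over $x_2$ is $\lesssim z$. Since $f_1\theta_1^{-1/4}\le w_1$, the last term of Eq. (B2) is $\lesssim z\int Vg^2dx\lesssim\beta$. The same estimate shows that $\mathcal E(\chi^2g)$ is finite, so $\chi^2g$ is an admissible test function.

The function $\chi g$ vanishes on $[0,1]$, which carries a fixed fraction of the weight $V$. Equation (24) therefore gives $z\int V\chi^2g^2dx\lesssim\mathcal E(\chi g)$. By the Cauchy-Schwarz inequality, $\langle h,\chi^2g\rangle\lesssim\sqrt{\beta\,\mathcal E(\chi g)}$.

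Equation (B2) then implies $\mathcal E(\chi g)\lesssim\beta$. Letting $N\to\infty$ and using Eq. (B1), we find $Y\lesssim\beta^3/z^2$.

### 2. Lower bound

For $\delta<1/2$, let $h_\delta=h\,\mathbf 1_{x>\delta}-c_\delta\mathbf 1_{\delta<x<2\delta}$, with $c_\delta$ chosen so that $\langle1,h_\delta\rangle=0$. Equation (26) gives $|h-h_\delta|\lesssim\sqrt\theta\,\mathbf 1_{x<2\delta}$. The Cauchy-Schwarz inequality then gives $|\langle h-h_\delta,g\rangle|\lesssim\delta^{1/4}\beta$.

We fix $\delta$, independently of $z$ and $\alpha$, so that $\langle h_\delta,g\rangle\ge Q/2$. The trial function $\psi=3p_\parallel h_\delta/x$ satisfies the constraint in Eq. (8), and $\langle p_\parallel g,\psi\rangle=\langle h_\delta,g\rangle$. Since $|\psi|\lesssim x$, Eq. (25) yields
$$Y\ge\frac{Q^2}{4\,\mathcal E(\psi)}\gtrsim\frac{\beta^3}{z^2}.$$

## Appendix C: Convergence to the degenerate limit

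Consider any sequence with $\eta\to\infty$ along which $\tilde a$ converges in $[0,\infty]$. Convergence along all such sequences gives uniformity in $a$. Since $\eta T/T_F\to1$, we may take $\tilde a^2=4\alpha\eta$ and $\tilde a_*=\min(\tilde a,\eta)$. We use that $\mathcal G(y)$ increases, that $\mathcal G(y)/y^2$ decreases, and that $\mathcal G\sim\ln y$ at large $y$.

### 1. Kernels

Let $P_\pm=|p_1\pm p_2|$, $X=(x_1+x_2)/2$ and $\Delta=|\xi_1-\xi_2|$. Changing variables from $\vartheta$ to $P$ gives
$$K_\ell=\frac12\int_{P_-}^{P_+}dP\,\varsigma J\cos^\ell\vartheta,\qquad J=f_1f_2\int_{-Pq/2}^{Pq/2}ds\,[1-f(X+s)][1-f(X-s)].$$
The last integrand decreases with $|s|$, and $Pq\ge\Delta$. Hence
$$w_1w_2\Delta\le J\le J_\infty,\tag{C1}$$
and $J\to J_\infty$ when $Pq\to\infty$.

Set $c=P/P_+$ and $\tilde a'=P_+/\sqrt{\alpha^{-1}+P_-^2}$. Then $\varsigma=P_+^{-2}/(\tilde a'^{-2}+1-c^2)$ increases with $c$. The integral $G=\frac12\int_{P_-}^{P_+}\varsigma\,dP$ therefore satisfies
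$$\Big(1-\frac{P_-}{P_+}\Big)\frac{\mathcal G(\tilde a')}{2P_+}\le G\le\frac{\mathcal G(\tilde a')}{2P_+}.\tag{C2}$$

At fixed $\xi_1\ne\xi_2$, we have $P_+\simeq2\sqrt\eta$ and $\tilde a'^{-2}\simeq\tilde a^{-2}+(\Delta/4\eta)^2$. Thus $G/G_0\to1$.

The region where $Pq$ stays bounded has $c=O(1/\eta)$ or $1-c=O(1/\eta^2)$. Its share of $G$ is of order $1/\eta+\tilde a'^2/[\eta^2\mathcal G(\tilde a')]$, which is $O(1/\ln\eta)$. Finally, $\cos\vartheta=2c^2-1+o(1)$, and its mean with weight $\varsigma$ is $\lambda_1+o(1)$. This proves Eq. (27), locally uniformly away from $\xi_1=\xi_2$.

For bounded $\xi_2$ and arbitrary $\xi_1$, Eq. (C2) also gives the integrable majorant
$$|K_\ell|/G_0\le C\,(1+|\xi_1|)^2\ln(2+1/\Delta)\,J_\infty.\tag{C3}$$

### 2. A uniform lower bound

For $|\xi_2|\le2$, Eq. (C2) gives
$$\frac G{G_0}\gtrsim\frac{\sqrt{x_1/\eta}}{\ln(2+\Delta)}\quad(x_1\le4\eta),\qquad\frac G{G_0}\gtrsim\frac{\eta}{x_1\ln\eta}\quad(x_1>4\eta).$$
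Define $d\mathfrak m=\sqrt{x/\eta}\,w\,d\xi$. Let $U=(1+|\xi|)^{1/2}$ for $x\le4\eta$, and $U=1/x$ otherwise.

In Eq. (18), pair each $\xi_1>0$ with $\xi_2\in[-2,-1]$ and each $\xi_1<0$ with $\xi_2\in[1,2]$, and use Eq. (C1). The same pairs control the difference between the means of $\phi$ on these two intervals. With $\phi_*$ the mean on $[1,2]$, we obtain
$$\int d\mathfrak m\,U\,(\phi-\phi_*)^2\lesssim\mathcal E(\phi)/G_0.\tag{C4}$$

Both $\varsigma$ and $1+\cos\vartheta$ increase with $P$, and the mean of $\cos\vartheta$ with respect to $dP$ is $-p_</3p_>$. Chebyshev's integral inequality then gives $K_0+K_1\ge\frac23w_1w_2\Delta\,G$. By Eq. (19), Eq. (C4) also holds for $\varphi$, with $\mathcal E(\hat p_\parallel\varphi)$ on the right.

### 3. Relaxation time and function

Let $g_\eta$ maximize $2\int d\mathfrak m\,h\phi-\mathcal E(\phi)/G_0$, with zero mean on $[1,2]$. Here $h=\xi+o(1)$. By Eq. (C4), $g_\eta$ is bounded in $L^2(U\,d\mathfrak m)$, and
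$$D_\eta=\sqrt{K_0/G_0}\;[g_\eta(\xi_1)-g_\eta(\xi_2)]$$
is bounded in $L^2(d\xi_1d\xi_2)$. Along a subsequence, $g_\eta$ has a local weak limit $g$, and $D_\eta$ converges weakly to $D=\sqrt{J_\infty}\,(g_1-g_2)$.

For a smooth test function of compact support, the corresponding difference converges strongly, by Eqs. (27) and (C3). Thus $g$ solves the limiting equation. The gain term of that equation is bounded on $L^2(w\,d\xi)$, so $g$ lies in the domain of the limiting operator. Up to normalization and an additive constant, it is therefore the solution of Sec. VI.

The tails of $\int d\mathfrak m\,h^2/U$ are uniformly small. Hence $\int d\mathfrak m\,hg_\eta\to\int w\,\xi g\,d\xi$, which proves Eq. (14). These two integrals equal $\|D_\eta\|^2/2$ and $\|D\|^2/2$. Consequently $D_\eta\to D$ strongly, and $g_\eta\to g$ in $L^2$ on bounded intervals.

Adding a positive multiple of $\int d\mathfrak m\,\phi^2$ to the quadratic form and repeating the argument gives convergence of the Laplace transform of $R$. The spectral measures then converge weakly, which proves the limit in Eq. (15).

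### 4. Relaxation length

The source in Eq. (8) is proportional to $\sqrt{x/\eta}\,g_\eta$. We need its tails to be uniformly small in $L^2(d\mathfrak m/U)$. For $x\le4\eta$ this follows from Eq. (C4).

For $x_1>4\eta$ we use the equation
$$g_\eta(\xi_1)\int\frac{K_0}{G_0}\,d\xi_2=\sqrt{x_1/\eta}\;w_1h_1+\int\frac{K_0}{G_0}\,g_\eta(\xi_2)\,d\xi_2 .$$
The coefficient on the left is $\gtrsim w_1/x_1$. The kernel $K_0/G_0$ is at most $\sqrt{x_2}\,f_1f_2$ times a fixed polynomial in $x_1$ and $x_2$. Since $f^2/w=e^{\eta-x}$, Eq. (C4) and the Cauchy-Schwarz inequality give $|g_\eta|\lesssim x^Ce^{\eta/2}$. This region therefore contributes $\lesssim\int_{4\eta}^\infty x^{C'}e^{2\eta-x}dx$, which tends to zero.

The maximizers $\varphi_\eta$ of Eq. (8), rescaled in the same way as $g_\eta$, are bounded in $L^2(U\,d\mathfrak m)$. Indeed, Eq. (C4) bounds them up to a constant, and the constraint $\int d\mathfrak m\sqrt{x/\eta}\,\varphi_\eta=0$ bounds that constant.

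We pass to a weak limit as before, using odd test functions. These meet the constraint after we add an $o(1)$ multiple of a fixed smooth bump. The odd part of the limit solves the equation with $H_{\lambda_1}$. The even part does not contribute, because $g$ is odd up to a constant and the limit satisfies the constraint. The strong convergence of the source then gives convergence of $Y$, which proves Eq. (16).
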